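\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\na}{\nabla}
\newcommand{\de}{\partial}
\newcommand{\e}{\varepsilon}

\begin{document}
\title[Symmetry without finite energy]{Symmetry for cooperative elliptic systems in unbounded domains without finite energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the foliated Schwarz symmetry of solutions of low Morse index of cooperative elliptic systems in $\R^N$ or outside a ball, with no assumption on their gradient. The nonlinearity is convex or has convex derivatives. For $N\le 6$ the results apply to all bounded solutions, and this is false for every $N\ge7$. In any dimension, finite energy is replaced by a polynomial growth condition on the nonradial part of the solution. For convex derivatives we find the optimal exponent, $2+2\sqrt{N-1}$.
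\end{abstract}
\maketitle

\section{\textbf{Introduction and main results}}

We consider solutions $U=(u_1,\dots,u_m)\in C^2(\overline\Om,\R^m)$ of
\begin{equation}\label{sys}
-\Delta U=F(|x|,U)\ \text{ in }\Om,\qquad U=0\ \text{ on }\de\Om .
\end{equation}
Here $N\ge2$, $\Om=\R^N$ or $\Om=\{|x|>1\}$, and $F=(f_1,\dots,f_m)$ is locally $C^{1,\alpha}$ on $[0,\infty)\times\R^m$. We always assume that the system is \emph{cooperative}, that is, $\de f_i/\de u_j\ge0$ for $i\ne j$.

Pacella \cite{P} and Pacella and Weth \cite{PW} showed that convexity and a bound on the Morse index force an axial symmetry for a single equation in a ball or an annulus. This was extended to unbounded domains in \cite{GPW}, and to systems in bounded domains in \cite{DP1,DGP1,DP2}. For \eqref{sys} the corresponding theorems are due to Damascelli, Gladiali and Pacella \cite{DGP}. Both \cite{GPW} and \cite{DGP} assume $|\na U|\in L^2(\Om)$.

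For the equation $-\Delta u=f(u)\ge0$ in $\R^N$, $N\le10$, Dupaigne and Farina \cite{DF} proved that finite energy is automatic for solutions of finite index which are bounded below. Their proof, like the earlier work \cite{CC,V} on radial solutions, uses that the equation is autonomous. To our knowledge, for \eqref{sys} it was not known what can replace finite energy. This is the question we study, and we begin with some definitions. Inequalities between vectors or matrices are meant entrywise.

\begin{definition}
$U$ is foliated Schwarz symmetric if, for some $p\in S^{N-1}$, all its components are functions of $|x|$ and of the angle between $x$ and $p$, nonincreasing in this angle.
\end{definition}

Let $J_F$ be the Jacobian matrix of $F$ with respect to $U$, and let $J(x)=J_F(|x|,U(x))$.

\begin{definition}
The Morse index $\mu(U)$ is the supremum of the dimensions of the subspaces of $C^1_c(\Om,\R^m)$ on which
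$$Q(\psi)=\int_\Om|\na\psi|^2-J\psi\cdot\psi$$
is negative definite. $U$ is stable if $\mu(U)=0$.
\end{definition}

\begin{definition}
A continuous matrix function $(c_{ij})$ with $c_{ij}\ge0$ for $i\neq j$ is fully coupled in an open set $D$ if, for every nonempty proper subset $I$ of $\{1,\dots,m\}$, there are $i\in I$ and $j\notin I$ with $c_{ij}\not\equiv0$ in $D$.
\end{definition}

We use one of the following two convexity assumptions.
\begin{itemize}
\item[(H1)] $F(r,a)-F(r,b)\le J_F(r,a)(a-b)$ whenever $a\ge b$.
\item[(H2)] $J_F(|x|,\tau U(x)+(1-\tau)U(y))\le\tau J(x)+(1-\tau)J(y)$ whenever $x,y\in\Om$, $|x|=|y|$ and $\tau\in[0,1]$.
\end{itemize}
Condition (H1) holds if every $f_i$ is convex in $U$, as in \cite{DP2}. It also holds if every $\de f_i/\de u_j$ is nondecreasing in each $u_k$, as in \cite{DGP}. Condition (H2) holds if every $\de f_i/\de u_j$ is convex in $U$.

Let $\overline U(x)$ be the mean of $U$ on the sphere of radius $|x|$. For $\gamma>0$ our condition at infinity is
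\begin{equation}\tag{G$_\gamma$}
\liminf_{R\to\infty}\ \frac1{R^{2+2\gamma}}\int_{\Om\cap B_R}|U-\overline U|^2\,dx=0 .
\end{equation}
It holds, for instance, if $U-\overline U=o(|x|^{\gamma-(N-2)/2})$. The radial part $\overline U$ is unrestricted.

\begin{theorem}\label{T1}
There is $\gamma_N>\sqrt{N-2}$, depending only on $N$, with the following property. Let $U$ solve \eqref{sys}, with $\mu(U)\le N$ and $J$ fully coupled in $\Om$. If {\rm(H1)} holds, and {\rm(G$_\gamma$)} holds with $\gamma=\gamma_N$, then $U$ is foliated Schwarz symmetric.
\end{theorem}

\begin{theorem}\label{T2}
Let $U$ solve \eqref{sys}, with $\mu(U)\le N-1$ and $J$ fully coupled in $\Om$. If {\rm(H2)} holds, and {\rm(G$_\gamma$)} holds with $\gamma=\sqrt{N-1}$, then $U$ is foliated Schwarz symmetric.
\end{theorem}

If $|\na U|\in L^2(\Om)$, the integral in (G$_\gamma$) is $O(R^2)$ by the Poincar\'e inequality on spheres. So these results contain the two main theorems of \cite{DGP}. Theorem \ref{T1} also removes two further hypotheses made there: the full coupling in every half-domain and, for $m\ge3$, the requirement that $f_i$ be a sum of functions of two components.

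A bounded function satisfies (G$_\gamma$) for every $\gamma>(N-2)/2$, and $(N-2)/2\le\sqrt{N-2}$ when $N\le6$. This gives the following.

\begin{corollary}\label{C}
Let $2\le N\le 6$ and let $U$ be a bounded solution of \eqref{sys}, with $J$ fully coupled in $\Om$. Assume either {\rm(H1)} and $\mu(U)\le N$, or {\rm(H2)} and $\mu(U)\le N-1$. Then $U$ is foliated Schwarz symmetric.
\end{corollary}

The dimension $6$ is optimal under both hypotheses, and so is the exponent in Theorem \ref{T2}.

\begin{theorem}\label{T3}
Let $N\ge2$, $m=2$, and let $\Om$ be either of the two domains.
\begin{itemize}
\item[i)] There is a fully coupled linear system \eqref{sys} with a stable solution $U=O(|x|^{\sqrt{N-1}-(N-2)/2})$ which is not axially symmetric. In particular $\int_{\Om\cap B_R}|U|^2=O(R^{2+2\sqrt{N-1}})$, and $U\to0$ at infinity if $N\ge7$.
\item[ii)] For some $0<\gamma<\sqrt{N-1}$ there is a fully coupled system \eqref{sys}, with $f_1,f_2$ convex in $U$, having a stable solution $U=O(|x|^{\gamma-(N-2)/2})$ which is not foliated Schwarz symmetric.
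\end{itemize}
\end{theorem}

\begin{remark}\rm
By ii), the best exponent in Theorem \ref{T1} lies strictly between $\sqrt{N-2}$ and $\sqrt{N-1}$. We do not determine its value. The strict lower bound is needed for $N=6$ in Corollary \ref{C}. Our bounds on the Morse index are those of \cite{DGP}.
\end{remark}

The main step is an alternative which needs only that the index be finite. We write $\na_\tau$ for the part of the gradient tangent to the spheres $\{|x|=r\}$.

\begin{theorem}\label{T4}
Let $U$ solve \eqref{sys} with $\mu(U)<\infty$. Assume {\rm(H1)} and let $\gamma=\gamma_N$, or assume {\rm(H2)} and let $\gamma=\sqrt{N-1}$. Then either
\begin{equation}\label{fin}
\int_\Om|\na_\tau U|^2\,dx<\infty ,
\end{equation}
or $\int_{\Om\cap B_R}|U-\overline U|^2\ge cR^{2+2\gamma}$ for some $c>0$ and all large $R$.
\end{theorem}

For stable solutions it has the following consequence.

\begin{theorem}\label{T5}
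In the setting of Theorem \ref{T4}, a stable solution satisfying {\rm(G$_\gamma$)} is radial. If $\Om=\R^N$, $N\le6$, and $F=F(U)$ satisfies {\rm(H1)} or has convex derivatives, then every bounded stable solution is constant.
\end{theorem}

To prove Theorem \ref{T4} we show that a suitable norm of $U-\overline U$ on spheres is the weight of a Hardy inequality in the variable $\log|x|$. Under (H2) the sharp constant comes from a test function obtained by dividing the difference between $U$ and its reflection by the distance to the hyperplane. Under (H1) we start from a spherical form of the Sternberg--Zumbrun inequality \cite{SZ}. We use the Michael--Simon inequality on small level sets, an idea of Cabr\'e \cite{Ca}, and we use convexity to control the large ones.

The passage from \eqref{fin} to symmetry follows the scheme of \cite{PW,GPW,DGP}. We give it in full because our hypotheses are weaker.

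Section \ref{s2} contains preliminary lemmas, and Section \ref{s3} gives criteria for symmetry under \eqref{fin}. Theorem \ref{T4} is proved in Section \ref{s4}, Theorems \ref{T1} and \ref{T2} in Section \ref{s5}, and the other statements in Section \ref{s6}.

\section{\textbf{Notation and preliminary lemmas}}\label{s2}

We set $W^\pm=\max\{\pm W,0\}$ and $a\wedge b=\min\{a,b\}$, componentwise. For $e\in S^{N-1}$ let $\Om(e)=\{x\in\Om:x\cdot e>0\}$ and $\sigma_ex=x-2(x\cdot e)e$. For a matrix function $C$ put
$$Q_C(\psi)=\int|\na\psi|^2-C\psi\cdot\psi,\qquad C^s=\tfrac12(C+C^t).$$

From now on one of (H1), (H2) is fixed. For $g\in O(N)$ let
$$W^g=U-U\circ g,\qquad J^g=\begin{cases}J&\text{under (H1)},\\ \frac12(J+J\circ g)&\text{under (H2)}.\end{cases}$$
For $g=\sigma_e$ we write $W^e$, $J^e$ and $Q^e=Q_{J^e}$.

If $\mu(U)<\infty$, choose $R_0>2$ so that a negative subspace of maximal dimension is supported in $B_{R_0}$. Then
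\begin{equation}\label{out}
Q(\psi)\ge0\quad\text{for all $\psi$ compactly supported in }\{|x|>R_0\}.
\end{equation}

We recall the strong maximum principle for a cooperative linear system in a connected open set. Each component of a nonnegative solution is positive or vanishes identically, and Hopf's lemma applies to the positive ones. If the system is fully coupled, the same alternative holds for all components (see \cite{DP2}).

\begin{lemma}\label{L1}
\begin{itemize}
\item[i)] The function $W=W^g$ satisfies
\begin{equation}\label{sub}
-\Delta w_i\le(J^gW^+)_i\quad\text{wherever }w_i\ge0 .
\end{equation}
Under {\rm(H2)} so does $W=-W^g$.
\item[ii)] Let $J$ be fully coupled in $\Om$, and let $W^e\le0$ in $\Om(e)$. Then either $W^e\equiv0$, or $W^e<0$ in $\Om(e)$ and $\de_eW^e<0$ on $\Om\cap e^\perp$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $a=U(x)$, $b=U(gx)$, and omit the variable $|x|$. If $a_i\ge b_i$, cooperativity and (H1) give
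\begin{equation}\label{chain}
f_i(a)-f_i(b)\le f_i(a)-f_i(a\wedge b)\le\big(J_F(a)(a-b)^+\big)_i .
\end{equation}
In general $F(a)-F(b)=C(a-b)$, where $C=\int_0^1J_F(\tau a+(1-\tau)b)\,d\tau$ is cooperative. So $f_i(a)-f_i(b)\le(C(a-b)^+)_i$ if $a_i\ge b_i$. Under (H2) we have $C\le J^g$, and $a,b$ may be interchanged. This proves i).

For $g=\sigma_e$ and $i\ne j$, the entry $c_{ij}(x)$ is positive as soon as $J_{ij}(x)$ or $J_{ij}(\sigma_ex)$ is. Hence $C$ is fully coupled in $\Om(e)$, and ii) follows from the strong maximum principle.
\end{proof}

The next lemma is the cutoff argument of \cite{GPW,DGP}.

\begin{lemma}\label{L2}
Let $D\subset\Om$ be open and connected. Let $C$ be cooperative and continuous on $\overline\Om$, with $Q_C\ge0$ on $C^1_c(D,\R^m)$. Let $W\in C^1(\overline\Om)\cap H^2_{loc}(\Om)$ satisfy $W\le0$ on $\de D$,
$$-\Delta w_i\le(CW^+)_i\ \text{ a.e. in }D\cap\{w_i>0\},\qquad\int_{|x|>2}\frac{|W|^2}{|x|^2}\,dx<\infty .$$
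Then $-\Delta W^+=C^sW^+$ in $D$. In particular the strong maximum principle applies to $W^+$.
\end{lemma}

\begin{proof}
Let $\xi_R$ be a cutoff which equals $1$ in $B_R$, vanishes outside $B_{2R}$, and satisfies $|\na\xi_R|\le2/R$. Test the $i$-th inequality with $\xi_R^2(w_i-\e)^+$, sum over $i$, and let $\e\to0$. For the function $\xi_RW^+\in H^1_0(D,\R^m)$ we obtain
$$Q_C(\xi_RW^+)\le\int_D|\na\xi_R|^2|W^+|^2\longrightarrow0\quad\text{as }R\to\infty .$$
The Cauchy--Schwarz inequality for the nonnegative form $Q_C$ then gives $\int_D\na W^+\cdot\na\phi-C^sW^+\cdot\phi=0$ for all $\phi\in C^1_c(D,\R^m)$.
\end{proof}

For $a,b\in\R^N$, the angular derivative
$$Z_{a,b}=(a\cdot x)\de_bU-(b\cdot x)\de_aU$$
solves $-\Delta Z=JZ$ and vanishes on $\de\Om$. By cooperativity, $\pm Z_{a,b}$ satisfy the differential inequality of Lemma \ref{L2} with $C=J$. If \eqref{fin} holds, then $Z_{a,b}$ satisfies the integral condition of that lemma. So does $W^e$, by the Poincar\'e inequality on spheres.

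\section{\textbf{Sufficient conditions for symmetry}}\label{s3}

In this section we assume that $\mu(U)<\infty$, that $J$ is fully coupled in $\Om$, and that \eqref{fin} holds.

\begin{proposition}\label{P1}
If $W^e\equiv0$ and $Q\ge0$ on $C^1_c(\Om(e),\R^m)$, then $U$ is foliated Schwarz symmetric.
\end{proposition}

\begin{proof}
By symmetry, $J$ is fully coupled in $\Om(e)$, and $Z_{e,a}=0$ on $\de\Om(e)$ for $a\perp e$. Lemma \ref{L2}, applied to $\pm Z_{e,a}$, shows that $Z_{e,a}$ is positive, negative or identically zero in $\Om(e)$. So the linear space $\{Z_{e,a}:a\perp e\}$ has dimension at most one.

Hence there is a unit vector $p\perp e$ such that $Z_{e,p}\ge0$ in $\Om(e)$ and $Z_{e,a}\equiv0$ for all $a\perp e,p$. The rotations in these planes $\mathrm{span}\{e,a\}$, together with $\sigma_e$, generate the orthogonal group of $p^\perp$. Thus $U=U(r,\theta)$, where $\theta$ is the angle from $p$. Finally $\de_\theta U=-Z_{e,p}\le0$ at $x=r(p\cos\theta+e\sin\theta)$, $0<\theta<\pi$.
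\end{proof}

The second criterion is a rotating plane argument; compare \cite{DGP,SW}.

\begin{proposition}\label{P2}
If $W^e<0$ in $\Om(e)$ for some $e$, then $U$ is foliated Schwarz symmetric.
\end{proposition}

\begin{proof}
Let $\mathcal P$ be the set of all such directions. We first show that it is open.

If $\Om=\R^N$, put $\mathcal K=\overline B_{R_0+1}$. Otherwise choose $\delta<1/2$ so small that $Q\ge0$ on functions supported in $\{1<|x|<1+2\delta\}$, and put $\mathcal K=\{1+\delta\le|x|\le R_0+1\}$. The quotient $W^e(x)/(x\cdot e)$ extends continuously to $(x,e)\in\mathcal K\times S^{N-1}$. For $e\in\mathcal P$ it is negative on $\mathcal K$, by Lemma \ref{L1} ii). So $W^{e'}<0$ in $\mathcal K\cap\Om(e')$ for all $e'$ near $e$.

Apply Lemma \ref{L2} to $W^{e'}$, with $C=J^{e'}$, in $\Om(e')\cap\{|x|>R_0\}$. In the exterior case apply it also in $\Om(e')\cap\{|x|<1+2\delta\}$. In each of these sets $(W^{e'})^+$ vanishes somewhere, hence everywhere. By Lemma \ref{L1} ii), $e'\in\mathcal P$.

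Now let $p=\int_{S^{N-1}}u_1(2\omega)\,\omega\,d\omega$. If $e\in\mathcal P$, then $p\cdot e<0$. If $e\in\overline{\mathcal P}\setminus\mathcal P$, then $W^e\equiv0$ by Lemma \ref{L1} ii), so $p\cdot e=0$. By connectedness, $\mathcal P=\{e:p\cdot e<0\}$. Given $x,y\in\Om$ with $|x|=|y|$ and $p\cdot x<p\cdot y$, the choice $e=(x-y)/|x-y|$ yields $U(x)<U(y)$. This is foliated Schwarz symmetry about $p/|p|$.
\end{proof}

\begin{proposition}\label{P3}
If $Q^e\ge0$ on $C^1_c(\Om(e),\R^m)$ for some $e$, then $U$ is foliated Schwarz symmetric.
\end{proposition}

\begin{proof}
Write $W=W^e$. It suffices to show that $W\le0$ or $W\ge0$ in $\Om(e)$. Indeed, by Lemma \ref{L1} ii) we can then apply Proposition \ref{P1}, or Proposition \ref{P2} with $e$ or $-e$. Lemma \ref{L2} gives
\begin{equation}\label{symm}
-\Delta W^+=(J^e)^sW^+\quad\text{in }\Om(e).
\end{equation}
Under (H2) the matrix $J^e$ is fully coupled in $\Om(e)$, and we are done.

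Assume (H1). Let $I$ be the set of $i$ with $w_i>0$ in $\Om(e)$; the other components are nonpositive there. We may suppose $I\ne\emptyset$. By \eqref{symm},
\begin{equation}\label{zero}
J_{ij}=J_{ji}=0\ \text{ in }\Om(e)\quad\text{for }i\in I,\ j\notin I .
\end{equation}
For $x\in\Om(e)$ put $a=U(x)$ and $b=U(\sigma_ex)$. Multiplying \eqref{symm} by $W^+$ gives $-\sum_{i\in I}w_i\Delta w_i=JW^+\cdot W^+$. So \eqref{chain} consists of equalities for $i\in I$, and
\begin{equation}\label{eqI}
f_i(a\wedge b)=f_i(b)\quad\text{for }i\in I .
\end{equation}
For $j\notin I$ we have $0\le f_j(a)-f_j(a\wedge b)\le(JW^+)_j=0$, that is,
\begin{equation}\label{eqJ}
f_j(a\wedge b)=f_j(a)\quad\text{for }j\notin I .
\end{equation}
By cooperativity it follows that $-\Delta w_j=f_j(a\wedge b)-f_j(b)\le c(x)w_j$, with $c$ locally bounded. Hence $w_j<0$ or $w_j\equiv0$ in $\Om(e)$.

Let $L$ be the set of $j$ with $w_j<0$. We must show that $L=\emptyset$. Suppose not, and take $j\in L$ and $k\notin L$. Then $f_k(a\wedge b)=f_k(b)$: for $k\in I$ this is \eqref{eqI}, and for $k\notin I$ it follows from \eqref{eqJ} and $w_k\equiv0$. The points $a\wedge b\le b$ differ exactly in the coordinates in $L$, in which $f_k$ is nondecreasing. So $f_k$ is constant on the box between them, and $\de f_k/\de u_j$ vanishes at $b$ and at $a\wedge b$.

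It also vanishes at $a$. For $k\in I$ this is \eqref{zero}. For $k\notin I$, let $\mathbf e_j$ be the $j$-th coordinate vector of $\R^m$. The function $s\mapsto f_k(a+s\mathbf e_j)-f_k(a\wedge b+s\mathbf e_j)$ is nonnegative and vanishes at $s=0$, so its derivative there is zero.

Thus $J_{kj}\equiv0$ in $\Om$ for all $k\notin L$ and $j\in L$. This contradicts the full coupling.
\end{proof}

\section{\textbf{Proof of Theorem \ref{T4}}}\label{s4}

Let $n=N-1$ and $S=S^n$. Integrals over $S$ and $O(N)$ are taken with respect to the invariant probability measures. On the cylinder $(t_0,\infty)\times S$, where $t_0=\log R_0$, put
$$V(t,\omega)=e^{(N-2)t/2}U(e^t\omega),\qquad A(t,\omega)=e^{2t}J(e^t\omega)-\tfrac{(N-2)^2}4\,\mathrm{Id}.$$
By elliptic regularity, $V\in C^3$. In this section $\na$ is the covariant derivative on $S$, while $\na_c=(\de_t,\na)$ and $\Delta_c=\de_t^2+\Delta_S$. The letter $\eta$ denotes an arbitrary Lipschitz function of $t$ with compact support in $(t_0,\infty)$.

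Define the bilinear form $B(\psi,\phi)=\iint\na_c\psi\cdot\na_c\phi-A\psi\cdot\phi$, which need not be symmetric. Then \eqref{out} becomes
\begin{equation}\label{stab}
0\le B(\eta\psi,\eta\psi)=B(\psi,\eta^2\psi)+\iint\eta'^2|\psi|^2
\end{equation}
for every locally Lipschitz $\psi$. Lemma \ref{L1} i) holds for $W=V-V\circ g$, with $\Delta$ and $J$ replaced by $\Delta_c$ and $A$. We set
$$h(t)=\int_S|V-\overline V|^2,\qquad E(t)=\int_S|\na V|^2,\qquad H(T)=\int_{T-2}^{T+3}h\,dt .$$
Property \eqref{fin} means that $\int^\infty E<\infty$. If the second alternative in Theorem \ref{T4} fails, then (G$_\gamma$) holds. Since $\int_{R_0<|x|<R}|U-\overline U|^2\,dx$ is a constant multiple of $\int_{t_0}^{\log R}e^{2t}h\,dt$, this gives
\begin{equation}\label{growth}
\liminf_{T\to\infty}e^{-2\gamma T}H(T)=0 .
\end{equation}
We must therefore show that \eqref{growth} implies $\int^\infty E<\infty$.

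\begin{lemma}\label{L3}
Let $\Theta\ge0$ be locally integrable on $(t_0,\infty)$, with $\gamma^2\int\eta^2\Theta\le\int\eta'^2\Theta$ for all $\eta$. If $\liminf_{T\to\infty}e^{-2\gamma T}\int_T^{T+1}\Theta=0$, then $\int^\infty\Theta<\infty$.
\end{lemma}

\begin{proof}
Let $t_0+2<s<T$. Take $\eta$ supported in $[t_0+1,T+1]$, equal to $1$ on $[t_0+2,s]$, equal to $e^{-\gamma(t-s)}$ on $[s,T]$, and affine on the two remaining intervals. The integrals over $[s,T]$ cancel, and we get
$$\gamma^2\int_{t_0+2}^s\Theta\le\int_{t_0+1}^{t_0+2}\Theta+e^{2\gamma(s-T)}\int_T^{T+1}\Theta .$$
Let $T\to\infty$ along a suitable sequence, and then let $s\to\infty$.
\end{proof}

\subsection{Convex derivatives}
Assume (H2). For $\xi\in\R^m$ put
$$\mathcal A(t,\omega,\xi)=A(t,\omega)\xi^+\cdot\xi^++A(t,\omega)\xi^-\cdot\xi^- .$$
Then $\mathcal A(t,\omega,\lambda\xi)=\lambda^2\mathcal A(t,\omega,\xi)$ for all real $\lambda$. Applying \eqref{stab} to $\psi^+$ and $\psi^-$ and adding, we get
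\begin{equation}\label{stab2}
\iint\eta^2\mathcal A(t,\omega,\psi)\le\iint|\na_c(\eta\psi)|^2 .
\end{equation}
For $W=V-V\circ g$, Lemma \ref{L1} i) applied to $W$ and $-W$ gives the pointwise bound
\begin{equation}\label{pt}
-W\cdot\Delta_cW\le\tfrac12\mathcal A(t,\omega,W)+\tfrac12\mathcal A(t,g\omega,W).
\end{equation}

\begin{lemma}\label{L4}
For all $\eta$ we have $\int\eta^2E\le2\int\eta'^2h$.
\end{lemma}

\begin{proof}
Let $X(t,\omega,\omega')=V(t,\omega)-V(t,\omega')$. Multiply \eqref{pt} by $\eta^2$, integrate by parts, and average over $g\in O(N)$. For fixed $\omega$, the point $\omega'=g\omega$ is uniformly distributed, and the average of $\na(V\circ g)$ is zero. Exchanging $\omega$ and $\omega'$ in the last term of \eqref{pt}, we find
$$\iiint|\de_t(\eta X)|^2+2\int\eta^2E-2\int\eta'^2h\le\iiint\eta^2\mathcal A(t,\omega,X).$$
Now apply \eqref{stab2} to $X(\cdot,\cdot,\omega')$ for each fixed $\omega'$. It shows that the right side is at most $\iiint|\de_t(\eta X)|^2+\int\eta^2E$.
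\end{proof}

\begin{lemma}\label{L5}
For $e\in S$ let
$$\psi_e(t,\omega)=\frac{V(t,\omega)-V(t,\sigma_e\omega)}{e\cdot\omega},\qquad\Theta(t)=\int_S\int_S|\psi_e|^2\,d\omega\,de .$$
Then $c\,h\le\Theta\le4E/n$ for some $c=c(n)>0$, and $n\int\eta^2\Theta\le\int\eta'^2\Theta$ for all $\eta$.
\end{lemma}

\begin{proof}
Write $s=e\cdot\omega$ and $W=V-V\circ\sigma_e=s\psi_e$. The function $\psi_e$ extends to a $C^2$ function which is even under $\sigma_e$. Since $\Delta_Ss=-ns$, for $s\neq0$ we have
$$-\psi_e\cdot\Delta_c\psi_e=-\frac{W\cdot\Delta_cW}{s^2}-n|\psi_e|^2+\frac{\na s\cdot\na|\psi_e|^2}{s}.$$
The last term is locally bounded, by evenness. By \eqref{pt} and evenness, the integral over $S$ of the first term on the right is at most $\int_S\mathcal A(t,\omega,\psi_e)$. We multiply by $\eta^2$, integrate, use \eqref{stab2}, and average over $e$. This gives
\begin{equation}\label{rem}
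n\int\eta^2\Theta\le\int\eta'^2\Theta+\int\eta^2\mathcal R,\qquad\mathcal R(t)=\int_S\int_S\frac{\na s\cdot\na|\psi_e|^2}{s}\,d\omega\,de .
\end{equation}

We claim that $\mathcal R\le0$. Fix $t$ and write $\omega=se+\sqrt{1-s^2}\,\tau$. Let $G(s)$ be the mean of $|\psi_e(t,\omega)|^2$ over all orthonormal pairs $(e,\tau)$. Then $G$ is even and $C^2$ in $(-1,1)$, and $G(0)=4E/n$.

Let $V_\ell$ be the component of $V(t,\cdot)$ in the spherical harmonics of degree $\ell$. Let $P_\ell$ be the corresponding Gegenbauer polynomial, normalized by $P_\ell(1)=1$. Since $\omega\cdot\sigma_e\omega=1-2s^2$, the Funk--Hecke formula gives
$$s^2G(s)=2\sum_{\ell\ge1}\big(1-P_\ell(1-2s^2)\big)\|V_\ell\|_2^2 .$$
On $[-1,1]$ one has the classical bound $|P_\ell'|\le P_\ell'(1)=\ell(\ell+n-1)/n$. Therefore
$$G(s)\le\frac4n\sum_{\ell\ge1}\ell(\ell+n-1)\|V_\ell\|_2^2=G(0).$$
In particular $\Theta\le4E/n$.

The variable $s$ has density $c_n(1-s^2)^{(n-2)/2}$, and $\na s\cdot\na=(1-s^2)\de_s$. Put $k(s)=(1-s^2)^{n/2}/s$, which decreases on $(0,1)$. Then
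$$\mathcal R=2c_n\int_0^1kG'\,ds=-2c_n\int_0^1k'(s)\big(G(s)-G(0)\big)\,ds\le0 .$$
There are no boundary terms, because $k(1)=0$ and $G(s)-G(0)=O(s^2)$. With \eqref{rem} this proves the Hardy inequality.

Finally, for fixed $\omega$ and uniformly distributed $e$, the point $\omega'=\sigma_e\omega$ has density proportional to $|\omega-\omega'|^{1-n}$. This density is bounded below, so $\Theta\ge\int_S\int_S|V-V\circ\sigma_e|^2\,d\omega\,de\ge c\,h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4} under {\rm(H2)}]
Lemmas \ref{L5} and \ref{L4} give $\int_T^{T+1}\Theta\le CH(T)$. By \eqref{growth} and Lemma \ref{L3} with $\gamma=\sqrt n$, we get $\int^\infty\Theta<\infty$. Hence $\int^\infty h<\infty$, and Lemma \ref{L4} yields $\int^\infty E<\infty$.
\end{proof}

\subsection{Convex nonlinearities}
For a scalar function $v\in C^3(S)$ let $\rho=|\na v|$, and let $\nu=\na v/\rho$ where $\rho>0$. Integrands containing $\nu$ are set equal to zero where $\rho=0$. Let $\Sigma_s=\{v=s,\ \rho>0\}$ and $a_v(s)=\mathcal H^{n-1}(\Sigma_s)/\mathcal H^n(S)$. Define
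$$h(v)=\int_S(v-\bar v)^2,\qquad E(v)=\int_S\rho^2,$$
$$K(v)=\int_S\rho^2|\na\nu|^2,\qquad M(v)=\int_S\rho^2a_v(v).$$
The symmetry of the Hessian of $v$ gives
\begin{equation}\label{hess}
\tau\cdot\na\rho=\rho\,\tau\cdot\na_\nu\nu\quad\text{for tangent vectors }\tau\perp\nu .
\end{equation}

\begin{lemma}\label{L6}
If $n=1$, then $E(v)\le2\pi M(v)$. If $n\ge2$ and $0<\e<1$, then
\begin{align}
E(v)&\le\e\big(E(v)+K(v)\big)+C(n)\,\e^{1-n}M(v),\label{geo1}\\
h(v)&\le\e E(v)+C(n,\e)K(v).\label{geo2}
\end{align}
\end{lemma}

\begin{proof}
For $n=1$ we have $a_v(v)\ge1/(2\pi)$ wherever $\rho>0$. Let $n\ge2$.

\emph{Proof of \eqref{geo1}.} Let $\Sigma\subset\R^N$ be a $C^2$ submanifold of dimension $d$, with mean curvature vector $\mathbf H$. The Michael--Simon inequality \cite{MS} and H\"older's inequality give
$$\int_\Sigma f\le C\,\mathcal H^d(\Sigma)^{1/d}\int_\Sigma\big(|\na^\Sigma f|+|\mathbf H|f\big)$$
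for compactly supported Lipschitz $f\ge0$. (For $d=1$ this follows from the fact that a closed curve has total curvature at least $2\pi$.) We apply it on $\Sigma_s$ to $f=(\rho-\kappa)^+$ and let $\kappa\to0$. By \eqref{hess} and the bound $|\mathbf H|\le C(1+|\na\nu|)$,
$$\int_{\Sigma_s}\rho\le C\,a_v(s)^{1/(n-1)}\int_{\Sigma_s}\rho\,(1+|\na\nu|^2).$$
Integrate this over $\{s:a_v(s)<\delta\}$ and use the coarea formula. The remaining levels contribute at most $M(v)/\delta$ to $E(v)$. So
$$E(v)\le C\delta^{1/(n-1)}\big(E(v)+K(v)\big)+M(v)/\delta ,$$
which is \eqref{geo1}.

\emph{Proof of \eqref{geo2}.} We first show that, for smooth even $\phi$ on $S$ and $\chi\in C^2(\R)$ with $|\chi'|\le1$,
\begin{equation}\label{even}
\Big|\int_S\chi(v)\Delta_S\phi\Big|\le C_\phi K(v)^{1/2}.
\end{equation}
For a unit vector $\zeta$, the function $\omega\mapsto\na\phi(\omega)\cdot\zeta$ is odd on the equator $S_\zeta=S\cap\zeta^\perp$, so it has mean zero there. Solving the Poisson equation on $S_\zeta$, we write it as the divergence of a gradient field $Y(\cdot,\zeta)$ on $S_\zeta$. The field $Y(\omega,\zeta)$ is smooth on the compact manifold of orthonormal pairs, and is orthogonal to $\omega$ and $\zeta$.

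On $\{\rho>0\}$ put $\widetilde Y(\omega)=Y(\omega,\nu(\omega))$. We compute its divergence on $S$ in an orthonormal frame containing $\nu$. The directions orthogonal to $\nu$ contribute $\na\phi\cdot\nu+O(|\na\nu|)$. The direction $\nu$ contributes $-\widetilde Y\cdot\na_\nu\nu$, since $\widetilde Y\perp\nu$. Using \eqref{hess} and $\widetilde Y\perp\na v$, we obtain
$$\operatorname{div}\big(\chi'(v)\rho\widetilde Y\big)=\chi'(v)\na v\cdot\na\phi+O(\rho|\na\nu|),$$
with a constant depending only on $\phi$. The field $\chi'(v)\rho\widetilde Y$, extended by zero, is Lipschitz on $S$. Integration gives \eqref{even}.

Suppose that \eqref{geo2} fails for some $\e$. Then there are functions $v_k$ with mean zero, $\|v_k\|_2=1$, $E(v_k)\le1/\e$ and $K(v_k)\to0$. A subsequence converges in $L^2$ to some $v\in H^1(S)$ of mean zero and norm one. By \eqref{even}, the even part of $\chi(v)$ is constant. The choice $\chi(s)=s$ shows that $v$ is odd. The choice $\chi(s)=\sqrt{1+s^2}$ then shows that $|v|$ is constant. Hence $\na v=0$ a.e., which is a contradiction.
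\end{proof}

Assume (H1). Let $\rho_i$ and $\nu_i$ correspond to the component $v_i(t,\cdot)$ of $V$, and from now on write $\rho=(\rho_1,\dots,\rho_m)$. Put $K(t)=\sum_iK(v_i(t,\cdot))$ and $M(t)=\sum_iM(v_i(t,\cdot))$. By summation, Lemma \ref{L6} holds for $h(t),E(t),K(t),M(t)$ with the same constants.

\begin{lemma}\label{L7}
For all $\eta$ and all $\lambda>0$,
\begin{align}
\int\eta^2\big((n-1)E+K\big)&\le\int\eta'^2E,\label{SZ}\\
\int\eta^2M&\le\frac2\lambda\int\eta'^2E+2\lambda\int\eta'^2h.\label{MM}
\end{align}
\end{lemma}

\begin{proof}
Let $Z_i$ be the exterior product of $\omega$ and $\na v_i$. Its entries are the angular derivatives of $v_i$, so $-\Delta_cZ_i=\sum_jA_{ij}Z_j$ and $|Z_i|=\rho_i$. Where $\rho_i>0$ we have $|\de_tZ_i|\ge|\de_t\rho_i|$ and
$$|\na Z_i|^2=(n-1)\rho_i^2+|\na^2v_i|^2=|\na\rho_i|^2+(n-1+|\na\nu_i|^2)\rho_i^2 .$$
By cooperativity, on this set
$$-\Delta_c\rho_i-(A\rho)_i\le-(n-1+|\na\nu_i|^2)\rho_i .$$
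Let $\phi\ge0$ be Lipschitz with compact support. Test with $\phi_i\min\{1,(\rho_i/\e-1)^+\}$ and let $\e\to0$. Since $(A\rho)_i\ge0$ where $\rho_i=0$, we get
\begin{equation}\label{kato}
B(\rho,\phi)\le-\sum_i\iint(n-1+|\na\nu_i|^2)\rho_i\phi_i\le0 .
\end{equation}
With $\phi=\eta^2\rho$, this and \eqref{stab} give \eqref{SZ}.

Next let $W=V-V\circ g$ and $z=\int_{O(N)}W^+\,dg$. By Jensen's inequality, $\int_S|z|^2\le h$. Test the cylinder form of \eqref{sub} with $\phi_i\min\{1,w_i^+/\e\}$, average over $g$, and let $\e\to0$. Since $(AW^+)_i\ge0$ where $w_i\le0$, we find
\begin{equation}\label{kato2}
B(z,\phi)\le-\liminf_{\e\to0}\ \sum_i\frac1\e\int_{O(N)}\iint_{\{0<w_i<\e\}}|\na w_i|^2\phi_i\ \le0 .
\end{equation}

Take $\phi=\eta^2\rho$. The mean of $|\na w_i(t,\omega)|^2$ over those $g$ with $g\omega=\omega'$ is $\rho_i(t,\omega)^2+\rho_i(t,\omega')^2$. Indeed, the mixed term changes sign when $g$ is composed with the map that fixes $\omega$ and equals $-\mathrm{Id}$ on $\omega^\perp$. We keep only $\rho_i(t,\omega')^2$ and use the coarea formula in $\omega$. The $i$-th summand in \eqref{kato2} is then at least
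$$\int\eta^2\int_S\rho_i(t,\omega')^2\Big(\frac1\e\int_{v_i(t,\omega')}^{v_i(t,\omega')+\e}a_{v_i(t,\cdot)}(s)\,ds\Big)\,d\omega'\,dt .$$
For a.e. $\omega'$ with $\rho_i(t,\omega')>0$, the value $v_i(t,\omega')$ is a Lebesgue point of the integrable function $a_{v_i(t,\cdot)}$. Fatou's lemma gives $B(z,\eta^2\rho)\le-\int\eta^2M$.

Finally use \eqref{stab} with $\psi=\rho+\lambda z$. All four terms in the expansion of $B(\psi,\eta^2\psi)$ are nonpositive, by \eqref{kato} and \eqref{kato2}. Keeping only $\lambda B(z,\eta^2\rho)$, we obtain
$$\lambda\int\eta^2M\le\iint\eta'^2|\rho+\lambda z|^2\le2\int\eta'^2(E+\lambda^2h).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4} under {\rm(H1)}]
All constants below depend only on $n$. Combine \eqref{geo1} and \eqref{SZ} (or $E\le2\pi M$ if $n=1$) with \eqref{MM}, taking for $\lambda$ a large multiple of $\e^{-n}$. After renaming $\e$, this gives
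\begin{equation}\label{cacc}
\int\eta^2E\le\e\int\eta'^2E+C\e^{1-2n}\int\eta'^2h,\qquad0<\e<1 .
\end{equation}
Put $X(r)=\int_{T-1-r}^{T+2+r}E$. For $0\le r<r'\le1$ use \eqref{cacc} with a piecewise affine cutoff and $\e=(r'-r)^2/2$. We get
$$X(r)\le\tfrac12X(r')+C(r'-r)^{-4n}H(T).$$
Iterate along $r_j=1-\theta^j$, where $0<\theta<1$ and $\theta^{4n}>1/2$. Since $X$ is bounded on $[0,1]$, this yields $X(0)\le CH(T)$. Together with \eqref{SZ},
\begin{equation}\label{EK}
\int_T^{T+1}(E+K)\le CH(T).
\end{equation}

It remains to find a Hardy inequality with constant greater than $n-1$. If $n=1$, then $h\le E$, and \eqref{cacc} gives $\gamma_2^2\int\eta^2E\le\int\eta'^2E$ for some $\gamma_2>0$. In this case put $\Theta=E$.

If $n\ge2$, use \eqref{cacc} with $\e=1/(4n)$, and then \eqref{geo2} with a sufficiently small $\e$. This gives
$$\int\eta^2E\le\frac1{2n}\int\eta'^2E+C_1\int\eta'^2K .$$
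Multiply by $\kappa=1/(nC_1)$ and add \eqref{SZ}. We obtain
$$\int\eta^2\big((n-1+\kappa)E+K\big)\le\int\eta'^2\Theta,\qquad\Theta:=\Big(1+\frac\kappa{2n}\Big)E+\frac Kn .$$
Hence $\gamma_N^2\int\eta^2\Theta\le\int\eta'^2\Theta$, where
$$\gamma_N^2:=\min\Big\{\frac{n-1+\kappa}{1+\kappa/(2n)},\ n\Big\}>n-1=N-2 .$$

In both cases \eqref{growth}, \eqref{EK} and Lemma \ref{L3} give $\int^\infty E\le\int^\infty\Theta<\infty$.
\end{proof}

\section{\textbf{Proofs of Theorems \ref{T1} and \ref{T2}}}\label{s5}

We need a version of the Borsuk--Ulam argument of \cite{PW,DGP} that does not require coupling in half-domains.

\begin{proposition}\label{P4}
Assume {\rm(H1)} and $\mu(U)\le N$, or {\rm(H2)} and $\mu(U)\le N-1$. Then $Q^e\ge0$ on $C^1_c(\Om(e),\R^m)$ for some $e\in S^{N-1}$.
\end{proposition}

\begin{proof}
Let $\mathcal N$ be the set of Lipschitz functions $\psi$ with compact support in $\Om$ and $Q(\psi)<0$, equipped with the uniform norm. Let $\mu=\mu(U)$, and let $\Psi_1,\dots,\Psi_\mu\in C_c^\infty(\Om,\R^m)$ span a negative subspace of dimension $\mu$. By maximality, the continuous linear functionals $\psi\mapsto\int\psi\cdot(-\Delta-J^s)\Psi_l$ have no common zero in $\mathcal N$. By the Borsuk--Ulam theorem, there is no odd continuous map $S^d\to\mathcal N$ with $d\ge\mu$.

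Below, squares and square roots are taken componentwise. For a cooperative matrix $C$ and constants $c_k\ge0$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{hid}
Q_C\Big(\big(\textstyle\sum_kc_k\phi_k^2\big)^{1/2}\Big)\le\sum_kc_kQ_C(\phi_k).
\end{equation}

Suppose that the proposition fails. By compactness there are finitely many test functions $\phi_k$, and a partition of unity $(\chi_k)$ on $S^{N-1}$, such that $\phi_k\in C^1_c(\Om(e),\R^m)$ and $Q^e(\phi_k)<0$ whenever $\chi_k(e)>0$. Put $\phi^e=(\sum_k\chi_k(e)\phi_k^2)^{1/2}$. This function depends continuously on $e$, is supported in $\Om(e)$, and satisfies $Q^e(\phi^e)<0$ by \eqref{hid}.

Under (H1) we have $Q^e=Q$. Fix $e_0\in S^{N-1}$, and send the point $(\sqrt{1-s^2}\,e,s)\in S^N$ to
$$\begin{cases}\phi^e-(1-2s)\phi^{-e}&\text{if }0\le s\le\frac12,\\[2pt] \big((2-2s)(\phi^e)^2+(2s-1)(\phi^{e_0})^2\big)^{1/2}&\text{if }\frac12\le s\le1 .\end{cases}$$
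This map takes values in $\mathcal N$ and is odd on the equator. It therefore extends to an odd continuous map $S^N\to\mathcal N$, a contradiction.

Under (H2) put $\theta^e=((\phi^e)^2+(\phi^{-e}\circ\sigma_e)^2)^{1/2}$. Then $\theta^{-e}=\theta^e\circ\sigma_e$, and $Q(\theta^e-\theta^{-e})=2Q^e(\theta^e)<0$ by \eqref{hid}. So $e\mapsto\theta^e-\theta^{-e}$ is an odd continuous map $S^{N-1}\to\mathcal N$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
Theorem \ref{T4} and (G$_\gamma$) give \eqref{fin}. Propositions \ref{P4} and \ref{P3} then give the symmetry.
\end{proof}

\section{\textbf{Stable solutions and counterexamples}}\label{s6}

\begin{proof}[Proof of Theorem \ref{T5}]
By Theorem \ref{T4}, \eqref{fin} holds. Lemma \ref{L2} with $D=\Om$ shows that each component of $Z_{a,b}$ is everywhere positive or everywhere nonpositive. It has mean zero on spheres, so it vanishes. Thus $U$ is radial. In the second statement this applies to all translates of $U$, so $U$ is constant.
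\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Put $r=|x|$, $z=x_N/r$ and $k=(N-2)/2$. Fix a smooth function $b(r)\not\equiv0$ supported in $(1,2)$, with $0\le b\le\frac12$. Fix a smooth function $0\le\chi(r)\le1$ which vanishes for $r\le3$ and equals $1$ for $r\ge4$. For $0\le\delta<1$ let $c(r)=(k^2+\delta)\chi(r)$. Both examples are fully coupled systems of the form
\begin{equation}\label{ex}
\begin{aligned}
-\Delta u_1&=r^{-2}\big(cu_1+b(u_2-u_1)\big)+g(r,u_1),\\
-\Delta u_2&=r^{-2}\big(cu_2+b(u_1-u_2)\big)+g(r,u_2).
\end{aligned}
\end{equation}
The coupling contributes $\int r^{-2}b(\psi_1-\psi_2)^2\ge0$ to $Q$. For $\ell=1,2,3$ define
$$\mathcal L_\ell\alpha=-r^2\alpha''-(N-1)r\alpha'+\big(\ell(\ell+N-2)-c+(1-(-1)^\ell)b\big)\alpha .$$

Let $\alpha_1$ solve $\mathcal L_1\alpha_1=0$. We require $\alpha_1=r$ near $0$ if $\Om=\R^N$, and $\alpha_1(1)=0$, $\alpha_1'(1)=1$ otherwise. As a function of $\log r$, $y=r^k\alpha_1$ satisfies
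$$y''=(k^2+N-1-c+2b)\,y .$$
The coefficient is positive, and equals $N-1-\delta$ for $r\ge4$. Hence $\alpha_1>0$ in $\Om$, and $\alpha_1=O(r^{\gamma-k})$ with $\gamma=\sqrt{N-1-\delta}$.

i) Take $\delta=0$ and $g=0$. Let $\beta$ be defined like $\alpha_1$, with $b$ replaced by $0$. Then
$$U=r^{-1}\big(\beta x_1+\alpha_1x_N,\ \beta x_1-\alpha_1x_N\big)$$
solves \eqref{ex}, vanishes on $\de\Om$, and has the stated growth. It is stable by Hardy's inequality $\int|\de_r\psi|^2\ge k^2\int r^{-2}|\psi|^2$. Every orthogonal map that preserves $U$ preserves both $x_1$ and $x_N$, so $U$ is not axially symmetric. Finally, $\sqrt{N-1}<k$ for $N\ge7$.

ii) Consider the spherical harmonics $p_2=z^2-\frac1N$ and $p_3=z^3-\frac{3z}{N+2}$, and put $q=4p_2-p_3$. Then $q''\ge2$ on $[-1,1]$. The mean of $q'(z)$ over $S^{N-1}$ is $-2\theta$, where $\theta=\frac3{N(N+2)}$. Take $\e>0$ small and $\delta=\theta\e$.

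For $\ell=2,3$ we have $\mathcal L_\ell\alpha_1\ge\alpha_1$. So $0$ and $\alpha_1$ are a subsolution and a supersolution of $\mathcal L_\ell\alpha=\chi\alpha_1$. Solving on an exhausting sequence of intervals, we obtain a solution $\alpha_\ell$ with $0\le\alpha_\ell\le\alpha_1$. If $\Om=\R^N$, it is a multiple of $r^\ell$ near $0$. Hence
$$u=\alpha_1z+\e(4\alpha_2p_2-\alpha_3p_3)$$
is smooth, vanishes on $\de\Om$, is $O(r^{\gamma-k})$, and satisfies
$$-r^2\Delta u-cu+b\big(u(x)-u(-x)\big)=\e\chi\alpha_1q(z).$$

As a function of $z$, $u/\alpha_1=z+O(\e)$ in $C^2([-1,1])$, uniformly in $r$. It therefore has a smooth inverse $\zeta(r,\cdot)$, with $\zeta'=1+O(\e)$ and $\zeta''=O(\e)$. For $s$ in the range of $u$ on the sphere of radius $r$, set
$$g(r,s)=\e r^{-2}\chi(r)\,\alpha_1(r)\,q\big(\zeta(r,s/\alpha_1(r))\big).$$
For small $\e$ this is convex in $s$, because $q''\zeta'^2+q'\zeta''>0$. Extend it to all $s$ by its tangent lines at the two endpoints, with $g=0$ for $r\le3$. Then $g$ is locally $C^{1,1}$ and convex in $s$, and $U(x)=(u(x),u(-x))$ solves \eqref{ex}. On each sphere the first component increases strictly in $z$ and the second decreases strictly. So $U$ is not foliated Schwarz symmetric.

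It remains to check stability. Along the solution we have $r^2\de_sg(r,u_i)\le\chi\,(\e q'(\pm z)+C\e^2)$. By Hardy's inequality, and since $0\le\chi\le1$, it suffices to show that
$$-\Delta_{S^{N-1}}-\e q'(z)\ge\theta\e+C\e^2$$
as quadratic forms. The first eigenvalue of $-\Delta_{S^{N-1}}$ is simple, with constant eigenfunction. So the first eigenvalue of the operator on the left is $2\theta\e+O(\e^2)$, and the inequality holds for small $\e$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ca} X. Cabr\'e, \emph{Regularity of minimizers of semilinear elliptic problems up to dimension 4}, Comm. Pure Appl. Math. 63 (2010), 1362--1380.

\bibitem{CC} X. Cabr\'e, A. Capella, \emph{On the stability of radial solutions of semilinear elliptic equations in all of $\R^n$}, C. R. Math. Acad. Sci. Paris 338 (2004), 769--774.

\bibitem{DGP1} L. Damascelli, F. Gladiali, F. Pacella, \emph{A symmetry result for semilinear cooperative elliptic systems}, arXiv:1209.5581.

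\bibitem{DGP} L. Damascelli, F. Gladiali, F. Pacella, \emph{Symmetry results for cooperative elliptic systems in unbounded domains}, Indiana Univ. Math. J. 63 (2014); arXiv:1212.4647.

\bibitem{DP1} L. Damascelli, F. Pacella, \emph{Symmetry results for cooperative elliptic systems via linearization}, SIAM J. Math. Anal. 45 (2013); arXiv:1206.3926.

\bibitem{DP2} L. Damascelli, F. Pacella, \emph{Sectional symmetry of solutions of elliptic systems in cylindrical domains}, Discrete Contin. Dyn. Syst. 40 (2020); arXiv:1905.02026.

\bibitem{DF} L. Dupaigne, A. Farina, \emph{Classification and Liouville-type theorems for semilinear elliptic equations in unbounded domains}, Anal. PDE 15 (2022); arXiv:1912.11639.

\bibitem{GPW} F. Gladiali, F. Pacella, T. Weth, \emph{Symmetry and nonexistence of low Morse index solutions in unbounded domains}, J. Math. Pures Appl. 93 (2010), 536--558.

\bibitem{MS} J. H. Michael, L. M. Simon, \emph{Sobolev and mean-value inequalities on generalized submanifolds of $\R^n$}, Comm. Pure Appl. Math. 26 (1973), 361--379.

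\bibitem{P} F. Pacella, \emph{Symmetry results for solutions of semilinear elliptic equations with convex nonlinearities}, J. Funct. Anal. 192 (2002), 271--282.

\bibitem{PW} F. Pacella, T. Weth, \emph{Symmetry of solutions to semilinear elliptic equations via Morse index}, Proc. Amer. Math. Soc. 135 (2007), 1753--1762.

\bibitem{SW} A. Salda\~na, T. Weth, \emph{Asymptotic axial symmetry of solutions of parabolic equations in bounded radial domains}, J. Evol. Equ. 12 (2012), 697--712.

\bibitem{SZ} P. Sternberg, K. Zumbrun, \emph{Connectivity of phase boundaries in strictly convex domains}, Arch. Rational Mech. Anal. 141 (1998), 375--400.

\bibitem{V} S. Villegas, \emph{Asymptotic behavior of stable radial solutions of semilinear elliptic equations in $\R^N$}, J. Math. Pures Appl. 88 (2007), 241--250.

\end{thebibliography}
\end{document}
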